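\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\pE}{\tilde{\mathbb{E}}}

\begin{document}

\title{Exact clustering of analytic manifolds by optimal target vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that optimal target vectors recover clusters lying on analytic surfaces of
dimension $m$ exactly and in polynomial time, from a sample that is only polylogarithmic in
the inverse distance $1/\delta$ between the surfaces. For two parallel sheets,
$O(\log^m(1/\delta))$ points make the true partition the ground state of the Ising model of
kernel ridge regression, and a semidefinite relaxation finds it. For several surfaces in
arbitrary position, which may cross or touch, an iteration on kernel matrices labels every
point correctly, with a sample larger by a power of $\log\log(1/\delta)$. Every method needs
order $\log^m(1/\delta)$ points, even if all labels but one are revealed.
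\end{abstract}

\maketitle

High-dimensional measurements often concentrate near a few curved surfaces, and clustering
then means deciding which surface produced each point. Kernel methods are a natural tool
for this task. Angelini, Marinazzo, Pellicoro and Stramaglia \cite{amps} proposed to choose
the labels that kernel ridge regression fits best. This {\it optimal target vector} is the
ground state of a frustrated Ising model, which they approximated by mean field annealing
and tested on real data. Bach and Harchaoui \cite{diffrac} gave a semidefinite relaxation of
a closely related criterion. The recovery guarantees that we know for such criteria concern
the linear kernel \cite{fpb,ddw}.

For curved clusters of dimension $m$ at distance $\delta$, the known guarantees come from
local methods. Up to logarithms, spectral clustering needs $\delta^{-m}$ points \cite{ac} and
higher-order spectral clustering needs $\delta^{-m/2}$ \cite{acl}. A variant outlined in
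\cite{acl} uses a fixed higher order of smoothness, which changes only the exponent. Results
for intersecting surfaces rely on a positive angle of intersection, and typically either set
aside the points near the intersection \cite{alz,cln} or describe the convergence of spectra
\cite{ghl}. Global algebraic methods \cite{gpca,kscc} are designed for subspaces or for
surfaces of bounded degree. Our aim is to show that, on the nonparametric class of analytic
surfaces, optimal target vectors replace these powers of $1/\delta$ by powers of
$\log(1/\delta)$, need no condition on angles, and are optimal or nearly so.

We begin with the construction of \cite{amps}. The data are
$x_1,\dots,x_\ell\in[-1,1]^n$. The kernel is $k(x,x')=\langle\phi(x),\phi(x')\rangle$, where
$\phi$ takes values in a real Hilbert space, and $K_{ij}=k(x_i,x_j)$. Given a target
$\sigma\in\{-1,1\}^\ell$, kernel ridge regression selects the vector $f$ that minimizes
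$\sum_i(\sigma_i-\langle f,\phi(x_i)\rangle)^2+\lambda|f|^2$. Its predictions are
$\mathbf G\sigma$, with $\mathbf G=\mathbf K(\mathbf K+\lambda\mathbf I)^{-1}$, and its
training error is
\begin{equation}\label{energy}
E(\sigma)=\sigma^\top(\mathbf I-\mathbf G)^2\sigma .
\end{equation}
This is an Ising energy with couplings $J_{ij}=4G_{ij}-2(\mathbf G^2)_{ij}$. We depart from
\cite{amps} by not centering the kernel. Centering forces
$E(\sigma)\ge(\sum_i\sigma_i)^2/\ell$, which penalizes the true partition when the clusters
have different sizes. We exclude the two constant configurations instead, and call
{\it ground state} a minimizer of $E$ among the others.

Let $\Omega_r\subset\mathbb C$ be the interior of the ellipse with foci $\pm1$ whose semiaxes
sum to $r>1$. Fix $m$, $\rho>1$ and $B\ge1$. The points are generated independently, as
follows. A cluster $j$ is selected, each cluster having probability at least $1/B$. A latent
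point $t_i\in[-1,1]^{m_j}$, where $1\le m_j\le m$, is drawn with a density at most $B$
relative to the uniform law. We observe any point $x_i$ of the cube with
$$
|x_i-z_i|\le\tau,\qquad z_i=\gamma_j(t_i).
$$
The unknown map $\gamma_j:[-1,1]^{m_j}\to[-1,1]^n$, whose image is the $j$-th {\it surface},
extends holomorphically to $\Omega_\rho^{m_j}$ with $|\gamma_j|\le B$.

A kernel is {\it analytic} if $\phi$ has a bounded holomorphic extension to some
$\Omega_r^n$. Linear, polynomial and Gaussian kernels are analytic. So is
\begin{equation}\label{cheb}
k(x,x')=\sum_{\alpha\in\mathbb N^n}\rho^{-|\alpha|/2}\,T_\alpha(x)T_\alpha(x'),
\end{equation}
with $r=\rho^{1/8}$, where $T_\alpha$ are products of Chebyshev polynomials. This kernel
factorizes over the coordinates and sums in closed form. Throughout, $C$ and $c$ denote large
and small positive constants that depend only on $n,m,\rho,B$, on the kernel, and on the
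number $\epsilon$ where it appears.

Our first method replaces annealing by the sum-of-squares relaxation of degree four
\cite{sos}. A {\it pseudo-expectation} is a linear functional $\pE$ on polynomials of degree
at most four in $\sigma$, taken modulo $\sigma_i^2=1$, such that $\pE1=1$ and $\pE Q^2\ge0$
whenever $\deg Q\le2$. For each $b=2,\dots,\ell$, minimize $\pE E$ subject to
$\pE\sigma_1\sigma_b=-1$. These are semidefinite programs of size polynomial in $\ell$, and an
accuracy $\lambda^{2\epsilon}$ in the objective is enough. Keep the best solution and output
$\hat\sigma_i=\mathrm{sign}\,\pE\sigma_1\sigma_i$.

\medskip\noindent{\bf Theorem 1.} {\it Let the kernel be analytic, let the latent densities
be at least $1/B$, and fix $0<\epsilon<1/4$. Suppose that
$$
\lambda\le\min(c,1/\ell),\qquad \ell\ge C\log^m(1/\lambda),\qquad
\tau\le\lambda^{1/2+\epsilon}/\sqrt\ell .
$$
With probability at least $1-\lambda$ the following statements hold.

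(i) Every $\sigma$ that splits a cluster has $E(\sigma)\ge\lambda^\epsilon$.

(ii) If there are two clusters and their labels $\sigma^*$ satisfy
$E(\sigma^*)\le\lambda^{2\epsilon}$, then $\pm\sigma^*$ are the only ground states, and
$\hat\sigma=\pm\sigma^*$.}\medskip

Thus labels that supervised regression fits accurately can be found without supervision.
Suppose that some $\langle f^*,\phi\rangle$ with $|f^*|\le R$ equals $+1$ on one surface and
$-1$ on the other. Then $E(\sigma^*)\le\lambda R^2+C\ell\tau^2R^2$. For large $R$, the choice
$\lambda=R^{-2/(1-3\epsilon)}$ gives exact recovery with
\begin{equation}\label{level}
\ell=O(\log^mR),\qquad \tau\le R^{-1-O(\epsilon)} .
\end{equation}
One has $R=O(1/\delta)$ for two concentric circles with radii of order one at distance
$\delta$, with a Gaussian kernel. The same holds for two sheets
$x^{(n)}=P(x^{(1)},\dots,x^{(n-1)})\pm\delta$, with $P$ bounded and holomorphic on
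$\Omega_\rho^{n-1}$ and with the kernel (\ref{cheb}). The exponent $-1$ of the noise cannot
be improved, because noise of size $\delta$ can merge these sheets.

When surfaces cross, no continuous function equals $+1$ on one and $-1$ on the other. We then
look for real targets that vanish on one surface only. Assume that $m_j<n$ and that surface
$j$ has {\it regular equations}. By this we mean a map $\Psi_j$ with at most $B$ components,
real on the cube and holomorphic on $\Omega_\rho^n$, with $|\Psi_j|\le B$ and
$\Psi_j\circ\gamma_j=0$. We also require that, with probability at least $1/2$ over the latent
point $t$, the $m_j$-th largest singular value of $D\gamma_j(t)$ and the $(n-m_j)$-th largest
singular value of $D\Psi_j(\gamma_j(t))$ are both at least $1/B$. The equations are unknown.

These conditions concern each surface separately. They hold, for some $\rho$ and $B$, for
every compact connected real-analytic submanifold of the cube sampled with a bounded density.
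Indeed, one can take for $\gamma_j$ a rescaled exponential map, and for $\Psi_j$ finitely many
global analytic functions that generate the ideal of the manifold near the cube, which exist by
Cartan's Theorem A \cite{cartan}. In that case $|\Psi_j|$ is comparable to the distance from
the manifold.

We call the surfaces {\it $\delta$-separated} if each $|\Psi_j|$ is at least $\delta$
everywhere on every other surface. We call them {\it $\delta$-distinct} if each $|\Psi_j|$ is
at least $\delta$ somewhere on every other surface. The second condition only prevents a
surface from lying entirely next to another one. It allows crossings and tangencies of any
order. Put $L=\log(1/\delta)$ and assume $L\ge3$.

Our second method uses the kernel (\ref{cheb}) and an integer $q=2^S$. Write
$\mathbf K_\lambda=\mathbf K+\lambda\mathbf I$, and let $\circ$ denote entrywise products and
powers of matrices. For each {\it anchor} $a\in\{1,\dots,\ell\}$, set
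$D_{ij}=(x_i-x_a)\cdot(x_j-x_a)$ and $\mathbf A_0=0$. For $s=0,\dots,S$ compute
\begin{equation}\label{iter}
\mathbf M_s=\kappa_s^2\,\mathbf K_\lambda\circ
\left(\mathbf A_s\circ\mathbf A_s+\mathbf D^{\circ2^s}+\lambda\mathbf I\right),\qquad
\mathbf A_{s+1}=\left(\mathbf K_\lambda^{-1}+\mathbf M_s^{-1}\right)^{-1},
\end{equation}
where $\kappa_s=\exp[C_1(L+2^s\log L)]$. Let
$\Gamma_a=\{b:(\mathbf A_{S+1})_{bb}\le e^{-c_1q}\}$. The output is the family of those sets
$\Gamma_a$ that are minimal under inclusion.

The form $y^\top\mathbf A_{s+1}^{-1}y$ adds the costs of fitting the target $y$ with two
kernels, one fixed and one built from the previous step. The number
$1/(\mathbf A_{S+1})_{bb}$ is the cost of the optimal real target with $y_b=1$. We shall see
that each step doubles the order to which cheap targets vanish along the surface of the anchor,
while the equations of that surface remain cheap.

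\medskip\noindent{\bf Theorem 2.} {\it There are constants $C_1,C_2,C_3,c_1$ with the
following property. Let the surfaces have regular equations and let $0<\beta<1/2$. Let $q$ be
the least power of two above $C_2L$ if the surfaces are $\delta$-separated, or above
$C_2L\log(\ell/\beta)$ if they are $\delta$-distinct. Put $h=\lceil C_3q\log L\rceil$ and
$\lambda=e^{-2h}$. If
$$
\ell\ge C\left(h^m+\log(1/\beta)\right),\qquad \tau\le\lambda^2/\ell,
$$
then with probability at least $1-\beta$ the output is exactly the true partition.}\medskip

The method takes $O(\ell^4\log q)$ arithmetic operations. It needs $m,\rho,B,\delta$, but
neither the number of clusters nor their individual dimensions. For fixed $\beta$ it succeeds
with
\begin{equation}\label{general}
\ell=O\big((L\log L)^m\big)\ \ \text{(separated)},\qquad
\ell=O\big((L\log^2L)^m\big)\ \ \text{(distinct)}.
\end{equation}
The next result shows that (\ref{level}) is optimal for the kernel (\ref{cheb}), and that
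(\ref{general}) is optimal up to the powers of $\log L$.

\medskip\noindent{\bf Theorem 3.} {\it Let $n=m+1$, let $B$ be large enough in terms of $m$
and $\rho$, and let $\delta\le c$ and $\ell\le cL^m$. Consider any rule that predicts the label
of $x_1$ from the data and all the other labels. There are two equally likely noiseless sheets
$\gamma_\pm(t)=(t,P(t)\pm\delta)$, with uniform latent law, on which it errs with probability
at least $0.4$. These sheets have regular equations, are $\delta$-separated, and have
$R\le C/\delta$ for the kernel (\ref{cheb}).}\medskip

We turn to the proofs, starting with two tools. Let $d\le m$, and let $\mathcal P_p$ be the
space of polynomials on $[-1,1]^d$ of degree at most $p$ in each variable. The word
{\it measure} refers to the uniform probability on this cube. If $F$ is holomorphic with
$|F|\le1$ on $\Omega_r^d$, its Chebyshev coefficients obey the classical bounds \cite{tref}
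\begin{equation}\label{coef}
|F_\alpha|\le2^d\min\Big(r^{-|\alpha|},\ \sup_{[-1,1]^d}|F|\Big).
\end{equation}
Also $|T_\alpha|\le r'^{|\alpha|}$ on $\Omega_{r'}^d$. Hence, for fixed $r'<r$, truncation to
$\mathcal P_p$ has error at most $Ce^{-cp}$ on $\Omega_{r'}^d$. These facts hold in any
dimension and for Hilbert-valued $F$. We also use the Remez inequality of Brudnyi and Ganzburg
\cite{bg}: if $Q\in\mathcal P_p$ and $|Q|\le1$ outside a set of measure $\theta<1$, then
\begin{equation}\label{remez}
\sup_{[-1,1]^d}|Q|\le T_{dp}\left(\frac{1+\theta^{1/d}}{1-\theta^{1/d}}\right).
\end{equation}
By Cauchy's estimates there is a constant $\rho_1\in(1,\rho)$ such that every $\gamma_j$ maps
$\Omega_{\rho_1}^{m_j}$ into $\Omega_\rho^n$ and into the domain of $\phi$. Put
$\rho_2=\rho_1^{1/4}$.

The first tool is a known form of propagation of smallness \cite{vess}. We prove it because we
need the dependence on $\mu$.

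\medskip\noindent{\bf Lemma 1.} {\it Let $F$ be holomorphic with $|F|\le1$ on
$\Omega_{\rho_1}^d$. If $|F|\le\eta\le1$ on a set of measure at least $\mu>0$, then
$|F|\le\eta^{c/\log(2/\mu)}$ on $[-1,1]^d$.}\medskip

{\it Proof.} By taking inner products we may assume that $F$ is scalar. Fix $t$ in the cube
with $F(t)\ne0$. Polar coordinates about $t$ give a segment from $t$ to the boundary of which a
fraction at least $\mu/d$ lies in the given set. Parametrize this segment by $[0,1]$. Then
$u=-\log|F|$ is nonnegative and superharmonic on a fixed complex neighborhood of $[0,1]$. By
the Riesz decomposition, $u$ is a nonnegative harmonic function plus a positive superposition
of Green functions $g(\cdot,w)$.

Average $u$ over the part of $[0,1]$ that lies in the set. By Harnack's inequality, the average
of the harmonic term is at most $C$ times its value at $0$. The same holds for $g(\cdot,w)$
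when $w$ is outside a fixed compact neighborhood of $[0,1]$. For $w$ inside it we have
$g(0,w)\ge c$ and $g(s,w)\le\log(C/|s-w|)$, whose average is at most $C\log(2/\mu)$. Therefore
$\log(1/\eta)\le C\log(2/\mu)\,u(0)$. $\square$

\medskip\noindent{\bf Lemma 2.} {\it Take $N\ge Cp^m$ independent latent points of one
cluster. With probability at least $1-e^{-cN}$ the following statements hold.

(a) If the density is at least $1/B$, then $\sup|Q|\le e^{\zeta p}\max_i|Q(t_i)|$ for all
$Q\in\mathcal P_p$. Here $\zeta>0$ is any fixed number, on which $C$ and $c$ depend.

(b) Every Hilbert-valued holomorphic $F$ that is real on the cube, with $|F|\le1$ on
$\Omega_{\rho_1}^d$ and $\max_i|F(t_i)|\le e^{-p}$, satisfies $|F|\le Ce^{-cp}$ on
$\Omega_{\rho_2}^d$.}\medskip

{\it Proof.} The sets $\{Q>1\}$ with $Q\in\mathcal P_p$ have VC dimension at most
$(p+1)^m+1$. Fix $\theta>0$. By the $\varepsilon$-net theorem \cite{hw}, except with
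probability $e^{-cN}$, each such set of probability at least $\theta$ contains a sample point.
Every $Q\in\mathcal P_p$ then satisfies $|Q|\le\max_i|Q(t_i)|$ outside a set of probability at
most $2\theta$. In case (a) this set has measure at most $2B\theta$, and (\ref{remez}) gives
the claim when $\theta$ is small.

For (b), take $\theta=1/4$ and apply the above to the truncation of $\langle F,v\rangle$, for a
real unit vector $v$. We get $|\langle F,v\rangle|\le Ce^{-cp}$ on a set of measure at least
$1/(2B)$. Lemma 1 then gives $|F|\le\eta=Ce^{-cp}$ on the cube, with new constants. By
(\ref{coef}), $|F_\alpha|\le2^d\sqrt\eta\,\rho_1^{-|\alpha|/2}$. Summing the series on
$\Omega_{\rho_2}^d$ finishes the proof. $\square$

\medskip{\it Proof of Theorem 1.} Choose $p$ of order $\log(1/\lambda)$ so that each
$\phi\circ\gamma_j$ is within $\lambda^2$ of its truncation to degree $p$ on the cube. Choose
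the constant $\zeta$ so that $e^{8\zeta p}\le\lambda^{-\epsilon/4}$, and let
$N=\lceil Cp^m\rceil$. By Chernoff's bound and Lemma 2, with probability at least $1-\lambda$
every cluster has at least $N$ points, and its first $N$ points satisfy Lemma 2(a) for
$\mathcal P_{2p}$. Fix a cluster and call these points its {\it nodes}.

The least squares fit to values $y_i$ at the nodes, in $\mathcal P_p$ or in $\mathcal P_{2p}$,
has the form $\sum_iw_i(t)y_i$ and reproduces the polynomials of that space. At the nodes it is
bounded by $\sqrt N\max_i|y_i|$. Hence
\begin{equation}\label{leb}
\sum_i|w_i(t)|\le\Lambda:=\sqrt N\,e^{2\zeta p}\qquad\text{for all }t .
\end{equation}

Let $\pE$ be any pseudo-expectation. On polynomials of degree at most two in $\sigma$ it
defines a seminorm $\|V\|=(\pE V^2)^{1/2}$ that obeys the Cauchy--Schwarz inequality. If
$\deg V\le1$, then $\|\sigma_iV\|=\|V\|$, and so for any real coefficients $u_i$
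\begin{equation}\label{mult}
\Big\|\Big(\sum_iu_i\sigma_i\Big)V\Big\|\le\Big(\sum_i|u_i|\Big)\|V\| .
\end{equation}

The ridge solution $f$ is a linear function of $\sigma$, of operator norm at most
$\lambda^{-1/2}$, because
$\mathbf K(\mathbf K+\lambda\mathbf I)^{-2}\preceq\mathbf I/\lambda$. Thus
$\|\langle f,v\rangle\|\le|v|\sqrt{\ell/\lambda}$ for every vector $v$. Let $Q(t)$ be the inner
product of $f$ with the truncation of $\phi\circ\gamma_j$. For every point $i$ of the cluster,
$$
\|\sigma_i-Q(t_i)\|\le(\pE E)^{1/2}+(C\tau+\lambda^2)\sqrt{\ell/\lambda}
\le\omega:=(\pE E)^{1/2}+C\lambda^\epsilon .
$$
Let $P(t)$ be the least squares fit in $\mathcal P_p$ to the spins at the nodes. Since $P-Q$
is the fit to the values $\sigma_i-Q(t_i)$, (\ref{leb}) gives
$\|\sigma_i-P(t_i)\|\le2\Lambda\omega$ for every point of the cluster.

Now we use the fact that the spins are binary. The function $Y=P^2-1$ belongs to
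$\mathcal P_{2p}$, and $Y(t_i)=(P(t_i)+\sigma_i)(P(t_i)-\sigma_i)$. By (\ref{leb}) and
(\ref{mult}), $\|Y(t_i)\|\le4\Lambda^2\omega$. Reproducing $Y$ from the nodes gives
$\|Y(t)\|\le4\Lambda^3\omega$ for all $t$.

Let a prime denote any partial derivative in $t$. Markov's inequality for polynomials gives
$\|Y'\|\le16p^2\Lambda^3\omega$. It also shows that $|P'|\le p^2\Lambda$ for every choice of
the spins, so the coefficients of the linear form $P'$ have absolute sum at most $p^2\Lambda$.
We have the identity
$$
(P')^2=\tfrac14(Y')^2-Y(P')^2,
$$
which has degree four in $\sigma$. Applying $\pE$, the Cauchy--Schwarz inequality and
(\ref{mult}), we find
$$
\|P'\|^2\le\tfrac14\|Y'\|^2+p^2\Lambda\|Y\|\,\|P'\| .
$$
Therefore $\|P'\|\le\frac12\|Y'\|+p^2\Lambda\|Y\|\le12p^2\Lambda^4\omega$. Integrate $P'$
between the latent points of any two members $i,i'$ of the cluster. For small $\lambda$ this
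gives
\begin{equation}\label{rigid}
\|\sigma_i-\sigma_{i'}\|\le28mp^2\Lambda^4\omega
\le\lambda^{-\epsilon/2}\left[(\pE E)^{1/2}+\lambda^\epsilon\right].
\end{equation}

Evaluation at a configuration is a pseudo-expectation. If the configuration splits a cluster,
the left side of (\ref{rigid}) equals $2$ for some pair, and (i) follows. With two clusters,
every nonconstant $\sigma\ne\pm\sigma^*$ splits one of them, which identifies the ground
states in (ii).

Evaluation at $\sigma^*$ is feasible for one of the programs, so the solution that we keep has
$\pE E\le2\lambda^{2\epsilon}$. By (\ref{rigid}), $\pE\sigma_i\sigma_{i'}\ge1/2$ within each
cluster. Since $\pE\sigma_1\sigma_b=-1$, the points $1$ and $b$ lie in different clusters.
Finally, $\|\sigma_1+\sigma_b\|=0$ gives $\pE\sigma_1\sigma_i=-\pE\sigma_b\sigma_i\le-1/2$ on
the cluster of $b$. $\square$

\medskip{\it Proof of Theorem 2.} We show that every $\Gamma_a$ contains the cluster of $a$,
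with equality for at least one anchor in each cluster. The minimal sets $\Gamma_a$ are then the
clusters. Until the last step we take $x_i=z_i$. Except with probability $Ce^{-c\ell}$, every
cluster has at least $\ell/(2B)$ points and satisfies Lemma 2(b) with $p=h$. In discussing an
anchor $a$, we write $\gamma$, $\Psi$ and $d$ for the map, equations and dimension of its
surface.

{\it Step 1: the diagonal is small on the cluster of any anchor.} Write $\mathbf A_s$ as the
Gram matrix of vectors $v_i^s$. If one Gram matrix is dominated by another, a linear
contraction maps the vectors of the larger one to those of the smaller one. Now
$\mathbf A_s\preceq\mathbf K_\lambda$, and $\mathbf K_\lambda$ is the Gram matrix of
$\phi(z_i)\oplus\sqrt\lambda\,e_i$, with $e_i$ orthonormal. Apply the contraction to
$\phi(\gamma(t))\oplus0$. We obtain a holomorphic function $g_s(t)$, real on the cube, such
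that
$$
|g_s|\le C\ \text{ on }\Omega_{\rho_1}^d,\qquad
|v_i^s-g_s(t_i)|\le\sqrt\lambda\ \text{ on the cluster of }a .
$$
Here $g_0=0$. Next, $\mathbf A_{s+1}\preceq\mathbf M_s$, and $\mathbf M_s$ is the Gram matrix
of the vectors
$$
\kappa_s\big(\phi(z_i)\oplus\sqrt\lambda\,e_i\big)\otimes
\big[(v_i^s\otimes v_i^s)\oplus(z_i-z_a)^{\otimes2^s}\oplus\sqrt\lambda\,e_i\big].
$$
Let $\hat g_s(t)$ be the image, under this second contraction, of
$$
\big(\phi(\gamma(t))\oplus0\big)\otimes
\big[(g_s(t)\otimes g_s(t))\oplus(\gamma(t)-\gamma(t_a))^{\otimes2^s}\oplus0\big].
$$
Put $\kappa_s'=\kappa_sC^{2^s}$. The function $g_{s+1}-\kappa_s\hat g_s$ is bounded by
$\kappa_s'$ on $\Omega_{\rho_1}^d$. At the points $t_i$ of the cluster both terms approximate
$v_i^{s+1}$, so it is bounded there by $\kappa_s'\sqrt\lambda=\kappa_s'e^{-h}$. By
Lemma 2(b),
\begin{equation}\label{close}
|g_{s+1}-\kappa_s\hat g_s|\le\kappa_s'\eta\ \text{ on }\Omega_{\rho_2}^d,
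\qquad\eta=Ce^{-ch}.
\end{equation}

Fix a constant $r_0>0$ such that the complex ball of radius $2r_0$ about any point of the cube
lies in $\Omega_{\rho_2}^d$. Expand a function $g$ about $t_a$ into homogeneous terms. Let
$[g]_\nu$ be the sum, over the terms of degree less than $\nu$, of their suprema on the complex
ball of radius $r_0$. By Cauchy's estimates, the term of degree $k$ contributes at most
$2^{-k}\sup_{\Omega_{\rho_2}^d}|g|$.

Set $\xi_0=0$ and $\xi_s=[g_s]_{2^{s-1}}$ for $s\ge1$. Each term of degree less than $2^s$ in
$g_s\otimes g_s$ has a factor of degree less than $2^{s-1}$, and
$(\gamma(t)-\gamma(t_a))^{\otimes2^s}$ has no such terms. Hence $[\hat g_s]_{2^s}\le C\xi_s$,
and (\ref{close}) gives $\xi_{s+1}\le C\kappa_s'(\xi_s+\eta)$. Iterating,
$$
\xi_{S+1}\le\eta\prod_{s=0}^S2C\kappa_s'
\le\eta\exp\left[CC_1(L\log q+q\log L)\right]\le\eta\exp(2CC_1q\log L),
$$
because $q\ge L\ge3$ implies $L\log q\le q\log L$. If $C_3$ is large in terms of $C_1$, then
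$\xi_{S+1}\le2^{-q}$. Adding the terms of degree at least $q$, we get $|g_{S+1}|\le C2^{-q}$
within distance $r_0$ of $t_a$. This ball meets the cube in a set of measure at least $c$, so
Lemma 1 gives $|g_{S+1}|\le Ce^{-cq}$ on the whole cube. Thus there is a constant $c_1$,
independent of $C_1,C_2,C_3$, such that for large $C_2$
\begin{equation}\label{inside}
(\mathbf A_{S+1})_{bb}\le\tfrac14e^{-c_1q}\qquad\text{for all $b$ in the cluster of $a$}.
\end{equation}

{\it Step 2: sample points avoid the other surfaces, and good anchors exist.} Fix a surface
$\gamma$. For each other surface $j$, choose a component $\psi_j$ of $\Psi_j$ whose modulus
reaches $\delta/\sqrt B$ somewhere on $\gamma$. Lemma 1, applied to $\psi_j\circ\gamma/B$,
shows that for $0<\mu\le1$
\begin{equation}\label{ball}
\Pr\left\{|\psi_j(\gamma(t))|<e^{-CL\log(2/\mu)}\right\}\le B\mu .
\end{equation}
There are at most $B$ surfaces. Take $\mu=\beta/(2B^2\ell)$ and $C_2$ large. Except with
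probability $\beta/2$,
\begin{equation}\label{away}
|\Psi_j(z_b)|\ge e^{-c_1q/4}\qquad\text{for all $j$ and all $b$ outside cluster $j$}.
\end{equation}
For $\delta$-separated surfaces, (\ref{away}) holds by assumption.

Let $F$ be the product of the chosen $\psi_j$. It is bounded by $C$ and vanishes on all the
other surfaces. Call a latent point $t$ {\it good} if the singular value bounds hold at $t$ and
\begin{equation}\label{good}
|F(\gamma(t+u))|\ge e^{-CL}\qquad\text{for all complex $u$ with }|u|\le L^{-C}.
\end{equation}
We claim that $t$ is good with probability at least $1/4$.

By (\ref{ball}) with $\mu=1/(8B^2)$, we have $|F(\gamma(t))|\ge\theta:=e^{-CL}$ with
probability at least $7/8$. Choose $Q\in\mathcal P_p$, with $p=O(L)$, within $\theta/100$ of
$F\circ\gamma$ on $\Omega_{\rho_2}^d$. A univariate polynomial $P$ of degree at most $p$
satisfies $|P'|\le\chi|P|$ except within distance $p/\chi$ of its roots, hence outside a set of
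measure $p^2/\chi$. Apply this to every partial derivative of $Q$, in every variable, with
$\chi=CL^{m+2}$. With probability at least $7/8$ we get
$|\partial^\alpha Q(t)|\le\chi^{|\alpha|}|Q(t)|$ for all $\alpha$. Taylor's formula then gives
$|Q(t+u)-Q(t)|\le|Q(t)|/4$ for $|u|\le c/\chi$. The two events together imply (\ref{good}).
Since the singular value bounds hold with probability at least $1/2$, the claim follows.

So every cluster contains a good anchor, except with probability $Ce^{-c\ell}$. All the failure
probabilities add up to at most $\beta$.

{\it Step 3: an identity at a good anchor.} Let $a$ be good and let $\nu\ge1$ be an integer. We
claim that
\begin{equation}\label{unit}
1=F(x)U(x)+W(x)\cdot\Psi(x)+\sum_{|\alpha|=\nu}(x-z_a)^\alpha Z_\alpha(x),
\end{equation}
where $U,W,Z_\alpha$ are real on the cube, and holomorphic and bounded by $e^{CL}L^{C\nu}$ on
$\Omega_{\sqrt\rho}^n$.

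Let the columns of $V$ be an orthonormal basis of the orthogonal complement of the range of
$D\gamma(t_a)$. By the inverse function theorem, $x=\gamma(t_a+u)+Vv$ defines holomorphic
coordinates $(u,v)$ on a ball $|x-z_a|<c$, with $|(u,v)|\le C|x-z_a|$. Since $\Psi$ vanishes
when $v=0$, we can write $\Psi(x)=X(u,v)\,v$ with a bounded holomorphic matrix $X$. The matrix
$D\Psi(z_a)$ annihilates the range of $D\gamma(t_a)$, so all $n-d$ singular values of
$X(0,0)=D\Psi(z_a)V$ are at least $1/B$. Hence $X$ has a bounded holomorphic left inverse on a
smaller ball of constant radius.

On that ball the components of $v$ are combinations of the components of $\Psi$, with bounded
holomorphic coefficients. The same is then true of $F(x)-F(\gamma(t_a+u))$, which vanishes when
$v=0$. Divide by $F(\gamma(t_a+u))$ and use (\ref{good}). This gives
$1=F\tilde U+\tilde W\cdot\Psi$ on a ball $|x-z_a|<L^{-C}$, where $\tilde U$ and $\tilde W$ are
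holomorphic, real at real points, and bounded by $e^{CL}$.

Let $U$ and $W$ be their Taylor polynomials at $z_a$ of degree less than $\nu$. By Cauchy's
estimates these are bounded by $e^{CL}L^{C\nu}$ on $\Omega_\rho^n$. The function
$1-FU-W\cdot\Psi$ is holomorphic there and vanishes to order $\nu$ at $z_a$. Taylor's formula
with integral remainder on the convex set $\Omega_{\sqrt\rho}^n$ gives the functions
$Z_\alpha$, and Cauchy's estimates bound them with a further factor $C^\nu$. This proves
(\ref{unit}).

{\it Step 4: the diagonal is large off the cluster of a good anchor.} For a positive
semidefinite matrix $\mathbf M$, let $\|y\|_{\mathbf M}$ be the least $\theta\in[0,\infty]$
with $yy^\top\preceq\theta^2\mathbf M$. For invertible $\mathbf M$ it equals
$(y^\top\mathbf M^{-1}y)^{1/2}$. This norm decreases when $\mathbf M$ increases. By the
definition and the Schur product theorem,
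\begin{equation}\label{rules}
y_b^2\le M_{bb}\|y\|_{\mathbf M}^2,\qquad
\|y\circ y'\|_{\mathbf M\circ\mathbf M'}\le\|y\|_{\mathbf M}\|y'\|_{\mathbf M'} .
\end{equation}
Identify a function with its vector of sample values. Each coordinate of $x-z_a$ has
$\mathbf D$-norm at most $1$, so $\|(x-z_a)^\alpha\|_{\mathbf D^{\circ|\alpha|}}\le1$. By
(\ref{cheb}) and (\ref{coef}), a function $g$ that is real on the cube and holomorphic on
$\Omega_{\sqrt\rho}^n$ satisfies
$$
\|g\|_{\mathbf K}^2\le\sum_\alpha\rho^{|\alpha|/2}g_\alpha^2
\le C\sup_{\Omega_{\sqrt\rho}^n}|g|^2 .
$$
In particular there is a constant $C_0\ge1$ with $\|\psi\|_{\mathbf K}\le C_0$ for every
component $\psi$ of $\Psi$.

We prove by induction that $\|\psi\|_{\mathbf A_s}\le2C_0$ for all these components and all
$s\ge1$. Multiply (\ref{unit}), with $\nu=2^s$, by $\psi$. The product $\psi F$ vanishes on
every surface, so at all sample points
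$$
\psi=W\cdot(\psi\Psi)+\sum_{|\alpha|=2^s}(\psi Z_\alpha)(x-z_a)^\alpha .
$$
By the induction hypothesis and (\ref{rules}), each component of $\psi\Psi$ has norm at most
$4C_0^2$ for $\mathbf A_s\circ\mathbf A_s$. There are at most $B+n^{2^s}$ terms. Using
(\ref{rules}) again,
$$
\|\psi\|_{\mathbf M_s}\le\kappa_s^{-1}e^{CL}L^{C2^s}\le C_0
$$
when $C_1$ is large. For $s=0$ this bound needs no induction hypothesis: since $\psi(z_a)=0$,
Taylor's formula writes $\psi$ as a combination of the coordinates of $x-z_a$ with bounded
holomorphic coefficients. In both cases (\ref{iter}) gives
$\|\psi\|^2_{\mathbf A_{s+1}}=\|\psi\|^2_{\mathbf K_\lambda}+\|\psi\|^2_{\mathbf M_s}\le2C_0^2$,
which completes the induction.

By (\ref{rules}) and (\ref{away}), for large $C_2$,
\begin{equation}\label{outside}
(\mathbf A_{S+1})_{bb}\ge c\,|\Psi(z_b)|^2\ge4e^{-c_1q}\qquad
\text{for all $b$ outside the cluster of $a$}.
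\end{equation}

{\it Step 5: noise.} Replacing the $z_i$ by the $x_i$ changes $\mathbf K$ and each
$\mathbf D^{\circ2^s}$ by at most $\ell C^q\tau\le\lambda/(100q)$ in operator norm, if $C_3$ is
large. So $\mathbf K_\lambda$ and $\mathbf D^{\circ2^s}+\lambda\mathbf I$ change by factors
between $e^{-\theta}$ and $e^{\theta}$ in the semidefinite order, with $\theta=1/(50q)$. All
the operations in (\ref{iter}) are monotone and homogeneous. If $\mathbf A_s$ changes by at
most $e^{\pm\theta_s}$, we can therefore take $\theta_0=0$ and
$\theta_{s+1}=2\theta_s+2\theta$. Thus $\theta_{S+1}\le4q\theta<\log2$. The entries in
(\ref{inside}) and (\ref{outside}) stay on their respective sides of the threshold
$e^{-c_1q}$. $\square$

\medskip{\it Proof of Theorem 3.} Take $p=\lfloor c'L\rfloor$ with a small constant $c'$, and
$\ell\le(p+1)^m$. Draw $P\in\mathcal P_p$ with independent Chebyshev coefficients, uniform on
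$[-w,w]$, where $w=\frac12\rho^{-mp}(p+1)^{-m}$. Then $|P|\le1/2$ on $\Omega_\rho^m$. Writing
$x=(t,y)$, the equations $\Psi_\pm=y-P(t)\mp\delta$ and the function $(y-P(t))/\delta$ give the
stated properties of the sheets.

Given $t_2,\dots,t_\ell$, there is a $Q\in\mathcal P_p$ that vanishes at these points and whose
coefficients have absolute sum $1$. By (\ref{coef}), $\sup|Q|\ge(2p+2)^{-m}$. By
(\ref{remez}), $|Q(t_1)|\ge e^{-C(p+1)}$ with probability at least $0.9$.

Changing the first label from $+1$ to $-1$ and adding $2\delta Q/Q(t_1)$ to $P$ leaves all the
data unchanged. On the above event, this shift moves the law of $P$ by at most
$\delta/(w|Q(t_1)|)\le0.1$ in total variation, when $c'$ and $\delta$ are small. Given the
latent points and the other labels, the two values of the first label therefore produce laws of
the data within $0.1$ of each other. On average over $P$, the rule errs with probability at
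least $0.9\times0.45>0.4$. Hence it does so for some $P$. $\square$

\medskip In summary, the training error of kernel ridge regression has an energy gap against
all configurations that split an analytic cluster. The gap persists in a convex relaxation, so
the ground state can be computed exactly whenever the true labels are well fitted. Real targets
and a kernel rebuilt from the data extend exact recovery to surfaces in arbitrary position. The
number of points needed to cluster analytic surfaces is thereby determined as
$(\log(1/\delta))^{m+o(1)}$, with or without a restriction to polynomial time.

We close with three comments. First, Theorem 1 gives a setting in which the weak dependence on
$\lambda$ observed in \cite{amps} can be proved. Without noise, and with $R$ as in
(\ref{level}), any $\lambda$ between $e^{-c\ell^{1/m}}$ and
$\min(1/\ell,R^{-2/(1-3\epsilon)})$ returns the true partition with high probability.

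Second, describing clusters by the functions that vanish on them, and isolating one cluster from
an anchor point, are ideas of algebraic subspace clustering \cite{gpca}. That a finite sample
can determine the equations of an algebraic support is used in \cite{ppl}. The second operation
in (\ref{iter}) is the parallel sum of \cite{ad}, and the doubling of the order imitates
Newton's iteration for lifting idempotents. Its purpose is to pay the factor $e^{CL}$ only
$O(\log q)$ times, rather than once for each of the $q$ orders of vanishing.

Finally, the exponential gain over \cite{ac,acl} rests on analyticity, whereas those results
hold under finite smoothness. Our constants depend on the ambient dimension. Theorem 2
tolerates noise of size $\delta^{O(\log L)}$ for separated surfaces and $\delta^{O(\log^2L)}$
for distinct ones, less than the $\delta^{1+O(\epsilon)}$ of Theorem 1. We do not know whether
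these factors of $\log L$, or those in (\ref{general}), can be removed. We have made no
numerical tests.

\end{document}
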